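\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cp{{\mathbb{CP}}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\en{{\rm h}_{\rm top}}
\def\Vol{{\rm Vol}}
\def\supp{{\rm supp}\,}
\def\e{\varepsilon}

\begin{document}
\title[Minimal entropy and singular $\F$-structures]{Minimal entropy and $\F$-structures with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paternain and Petean proved that a closed manifold with an $\F$-structure has zero minimal entropy. We show that it is enough for the structure to be defined outside finitely many balls. We also show that surgery of codimension at least three in the free part of a circle action always produces a manifold with a $\T$-structure.

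It follows that the minimal entropy vanishes for all simply connected 6-manifolds, all homotopy spheres of dimension at least five and all complete intersections of complex dimension at least three. For large $n$ it vanishes for all $k$-connected $n$-manifolds with $k\geq 2n^{0.631}$. We also prove that all simply connected 5-manifolds and all 2-connected 7-manifolds have zero minimal volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected smooth manifold, and write $\en(g)$ for the topological entropy of the geodesic flow of a metric $g$. The {\it minimal entropy} of $M$ is
\[{\rm h}(M)=\inf_g\ \en(g)\,\Vol(M,g)^{1/n}.\]
It lies between the simplicial volume and the minimal volume:
\[c(n)\|M\|\leq {\rm h}(M)^n\leq (n-1)^n\,{\rm MinVol}(M).\]

For the analogous invariant defined by volume entropy there are soft vanishing criteria in terms of the fundamental group \cite{BS}. Topological entropy sees every geodesic, and is harder to bound. The most general vanishing theorem known to us is due to G.P. Paternain and J. Petean \cite[Theorem A]{PP}: if $M$ admits an $\F$-structure in the sense of J. Cheeger and M. Gromov \cite{CG}, possibly of rank zero, then ${\rm h}(M)=0$. Vanishing has been studied in this way for 3-manifolds \cite{AP}, complex surfaces \cite{PP2}, geometric 4-manifolds \cite{SS} and certain 5-manifolds with fundamental group of order two \cite{To}.

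Paternain and Petean raised the possibility that every simply connected manifold of dimension at least five has an $\F$-structure. They verified this in dimension five, using the classification of S. Smale and D. Barden \cite{Ba}. In higher dimensions they later obtained collapsing manifolds in every spin cobordism class \cite{PP3}, but not in a prescribed diffeomorphism type. One difficulty is already present for exotic spheres: even when a structure has been built on the complement of a ball, there is no evident way to extend it over the ball. In Section \ref{sA} we show that no extension is needed.

\medskip
\noindent{\bf Theorem A.} {\it Suppose that the complement in $M$ of the interiors of finitely many disjoint smooth closed balls admits an $\F$-structure. Then ${\rm h}(M)=0$.}
\medskip

The boundary spheres are unions of orbits, but nothing else is assumed about the structure on them. With no balls this is \cite[Theorem A]{PP}. We collapse along the orbits as in \cite{CG,PP}, and switch the collapse off inside the balls. A conformal factor then makes the uncollapsed part tiny and forces every geodesic to leave it quickly.

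Surgery preserves $\T$-structures when the sphere is {\it completely transversal} \cite[Theorem 5.14]{PP}, which requires it to embed in the orbit space. In Section \ref{sB} we remove this requirement for circle actions.

\medskip
\noindent{\bf Theorem B.} {\it Let $N^n$ be a closed connected manifold with an effective circle action. Let $S$ be a disjoint union of framed spheres of codimension at least three, contained in the set where the action is free. Then the trace of the surgery on $S$ admits a $\T$-structure which is the given action near $N$. In particular the resulting manifold admits a $\T$-structure. If $n$ is odd and the action has no fixed points, the resulting manifold admits a polarized $\T$-structure.}
\medskip

Combining this with cobordism arguments in the manner of \cite{GL}, we prove in Section \ref{sC}:

\medskip
\noindent{\bf Theorem C.} {\it Let $M$ be a closed simply connected manifold.
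\begin{enumerate}
\item If $\dim M=5$, or if $\dim M=7$ and $M$ is 2-connected, then $M$ admits a polarized $\T$-structure. Hence ${\rm MinVol}(M)=0$.
\item If $\dim M=6$, or if $\dim M=7$ and $H_2(M,\Z)$ is torsion free, then $M$ admits a $\T$-structure. Hence ${\rm h}(M)=0$ and $M$ collapses with curvature bounded from below.
\end{enumerate}}
\medskip

The first part settles the non-spin case left open in \cite[Theorem C]{PP}. Theorems A and B together give:

\medskip
\noindent{\bf Theorem D.} {\it The minimal entropy vanishes for every homotopy sphere of dimension at least five, every closed $(m-1)$-connected $2m$-manifold with $m\geq3$, and every smooth complete intersection of complex dimension $m\geq 3$ in a projective space.}
\medskip

By a different construction we reach connectivity far below the middle dimension.

\medskip
\noindent{\bf Theorem E.} {\it Let $M^n$ be closed and $2^s$-connected, where $2^{s+2}+4\leq n<3^s$. Then ${\rm h}(M)=0$. In particular ${\rm h}(M)=0$ if $n\geq260$ and $M$ is $k$-connected with $k\geq 2n^{\log_32}$.}
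\medskip

Theorems D and E are proved in Section \ref{sD}. The statement one would most like is that ${\rm h}(M)=0$ for every simply connected $M$ of dimension at least five. We do not prove this. The first case we leave open is that of 7-manifolds with torsion in $H_2$. Nor do we know whether all the manifolds in Theorems D and E have $\F$-structures.

As an example, take a smooth hypersurface of large degree in $\cp^{m+1}$. It is simply connected and of general type. Its middle Betti number is too large for it to be rationally elliptic, so every metric on it has positive entropy \cite[Theorem 8.3]{PP}. For $m\geq3$ its minimal entropy is zero by Theorem D, and is therefore not attained. For $m=2$, whether the minimal entropy is positive is a question of \cite{PP} which our methods do not decide.

\section{Preliminaries on entropy, $\F$-structures and handles}

\subsection{Entropy}
For a smooth flow $\phi_t$ on a closed $d$-manifold,
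\begin{equation}\label{kush}
\en(\phi)\leq d\,\limsup_{t\to\infty}\frac1t\log^+\sup\|d\phi_t\|.
\end{equation}
This is \cite[Theorem 3.2.9]{KH} applied to the time $t$ maps.

\subsection{$\F$-structures}
We use \cite[Definition 5.2]{PP}, also for compact manifolds with boundary. What we need is the following. The manifold is covered by finitely many open sets $U_i$ which are unions of orbits. Each $U_i$ carries a locally constant sheaf ${\mathfrak t}_i$ of vector fields, with non-zero stalks and finite holonomy. On a finite normal covering of each $\bigcap_{i\in I}U_i$, the ${\mathfrak t}_i$ with $i\in I$ generate a torus action. After shrinking the $U_i$ there are an invariant metric and an invariant partition of unity subordinate to the $U_i$; see \cite[Section 1]{CG} and \cite[Section 6]{PP}.

\subsection{Circle systems}
A {\it circle system} is a finite family of pairs $(X_i,f_i)$, where $f_i\geq0$ is a smooth function and $X_i$ generates a circle action on $U_i=\{f_i>0\}$, non-trivial on each component, such that
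\[X_if_j=0\ \text{ on }U_i,\qquad [X_i,X_j]=0\ \text{ on }U_i\cap U_j.\]
We say that $X_i$ is {\it present} on $U_i$, and write $T^I$ for the torus acting on $\bigcap_{i\in I}U_i$. If the $U_i$ cover the manifold we have a $\T$-structure \cite[Remark 5.6]{PP}. It is polarized if at each point the fields present are linearly independent, fields which agree near the point being counted once.

A function is {\it invariant} if each $X_i$ annihilates it on $U_i$. Multiplying the $f_i$ by non-negative invariant functions gives another circle system. Fix a smooth function $\vartheta$ which is zero on $(-\infty,0]$ and positive elsewhere. To {\it shrink} the system is to replace $f_i$ by $\vartheta(f_i-\delta)$ with $\delta>0$ small. Identities which held on $U_i$ then hold near $\supp f_i$.

\subsection{Commuting tubular neighbourhoods}
The next lemma is standard.

\begin{Lemma}\label{tubes}
Let $V_1,\dots,V_m$ be mutually transverse submanifolds, where $V_a$ is the zero set of a submersion $z_a$ from an open set to $\R^{q_a}$. Let $C_a\subset V_a$ be compact, and write $V_I$, $C_I$ for the intersections over $a\in I$. There are retractions $\pi_a$ onto $V_a$, defined near $C_a$, such that near each $C_I$ the manifold is a product $V_I\times\prod_{a\in I}\R^{q_a}$ in which the $z_a$ are coordinates and $\pi_a$ sets $z_a$ equal to zero. The same holds for the local sheets of a self-transverse immersion of a closed manifold. It holds equivariantly for a circle action preserving the data.
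\end{Lemma}

\begin{proof}
A retraction $\pi_I$ onto $V_I$ gives a product chart $(\pi_I,(z_a)_{a\in I})$. Choose the $\pi_I$ by descending induction on $|I|$, requiring that near $C_J$, for $J\supsetneq I$, the map $\pi_I$ be the coordinate projection of the chart already chosen. These requirements agree near $C_J\cap C_{J'}=C_{J\cup J'}$, and a retraction given near a closed subset extends, by the relative (equivariant) tubular neighbourhood theorem. No ordering of the sheets is used, so the argument applies to the multiple point strata of an immersion.
\end{proof}

Thus a rotation of $z_a$, with $\pi_a$ held fixed, preserves the other $z_b$ and commutes with their rotations.

\subsection{Handles}\label{handles}
We use Smale's theorem in the following form \cite{Sm2,Sh}. Let $(W;\partial_0,\partial_1)$ be a compact simply connected cobordism of dimension at least six, each $\partial_i$ being simply connected or empty. Then $W$ has a handle decomposition on $\partial_0$ whose chain complex is a direct sum of complexes $\Z$ and $\Z\stackrel{l}{\to}\Z$ with $l>1$. We call it {\it minimal}.

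\section{Collapsing with isolated singularities: Proof of Theorem A}\label{sA}

Let $W$ be the complement of the open balls. Give each ball polar coordinates with radius $r\in[0,4]$. Using the normal geodesics of an invariant metric as a collar, we may assume that the actions, an invariant metric $g$ and an invariant partition of unity are products near $\partial W$. Extend them as products over the shells $1\leq r\leq4$. Extend $g$ over the balls in the form $dr^2+k_r$, Euclidean for $r\leq1/2$.

Multiplying the partition of unity by a constant and by a function of $r$, we obtain invariant functions $\varphi_i$ on $M$ with compact support in $U_i$. They vanish for $r\leq3/2$, do not depend on $r$ for $2\leq r\leq 4$, and satisfy $\max_i\varphi_i\geq4$ outside $\{r<2\}$. Put $f_i=\chi\circ\varphi_i$, where $\chi:\R\to[0,1]$ is smooth, zero on $(-\infty,3]$ and one on $[4,\infty)$.

Fix a parallel inner product on each ${\mathfrak t}_i$. For a covector $\eta$ let $p_i(\eta)\in{\mathfrak t}_i^*$ be the momentum $X\mapsto\eta(X)$. For large $L$ define a metric $g_L$ by its dual norm
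\[|\eta|_L^2=|\eta|_g^2+\sum_iw_i\,|p_i(\eta)|^2,\qquad w_i=e^{Lf_i}-1.\]
An invariant function has the same gradient for $g_L$ as for $g$. Below, $c$ and $C$ denote positive constants independent of $L$. We have
\begin{equation}\label{dw}
|dw_i|\leq CL(1+w_i),\qquad|\nabla dw_i|\leq CL^2(1+w_i).
\end{equation}

Let $\beta$ be a smooth function on $M$ which vanishes outside $\{r<3\}$ and depends only on $r$ in each ball. We require that $\beta-r^2$ be constant near $r=0$, that $\beta_r>0$ for $0<r<3$, and that $\beta$ be concave for $2\leq r\leq3$. Our metrics are
\[G_L=e^{2\Lambda\beta}g_L,\qquad\Lambda=AL,\]
where the constant $A$ is fixed in Lemma \ref{length}.

\begin{Lemma}\label{volume}
$\Vol(M,G_L)\leq Ce^{-cL}$.
\end{Lemma}

\begin{proof}
We have $G_L\leq g_L\leq g$, and $G_L\leq e^{-cL}g$ on $\{r\leq2\}$. At any other point some $f_i$ equals one. If $X$ is a unit local section of ${\mathfrak t}_i$, then at that point
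\[{\rm dvol}(g_L)\leq\bigl(1+(e^L-1)|X|_g^2\bigr)^{-1/2}{\rm dvol}(g).\]
Finitely many such $X$, each restricted to a compact set, suffice. A non-zero Killing field has non-zero derivative at its zeros, so $\{|X|_g\leq\delta\}$ has volume $O(\delta)$. Take $\delta=e^{-L/4}$.
\end{proof}

\begin{Lemma}\label{length}
If $A$ is large enough, then for all large $L$ every $G_L$-geodesic of $G_L$-length $T$ has $g_L$-length at most $9T+6$.
\end{Lemma}

\begin{proof}
Parametrized by $g_L$-arclength, a $G_L$-geodesic $\gamma$ satisfies
\begin{equation}\label{geo}
\nabla_{\gamma'}\gamma'=\Lambda\bigl(\nabla\beta-d\beta(\gamma')\gamma'\bigr),
\end{equation}
where $\nabla$ refers to $g_L$. In a ball $g_L=dr^2+k_{r,L}$, and so
\[r''=\tfrac12(\partial_rk_{r,L})(\gamma',\gamma')+\Lambda\beta_r\,(1-r'^2).\]
The first term equals $(1-r'^2)/r$ for $r\leq1/2$. It is at least $-CL(1-r'^2)$ for $1/2\leq r\leq2$, by (\ref{dw}), and it vanishes for $2\leq r\leq4$. Since $\beta_r$ has a positive lower bound on $[1/2,2]$, we can fix $A$ so that
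\begin{equation}\label{convex}
rr''\geq1-r'^2
\end{equation}
for $r\leq2$. Let $B=\{\Lambda\beta\leq-1\}$, which contains $\{r\leq2\}$ for large $L$. Concavity gives $\beta_r\geq|\beta|$ on $[2,3]$, so (\ref{convex}) holds on all of $B$. Hence $(r^2/2)''\geq1$ in $B$. As $0\leq r\leq3$ there, each visit to $B$ has $g_L$-length at most $6$.

The geodesic leaves $B$ with $r'\geq0$, and $r''\geq0$ for $2\leq r\leq4$. Before its next visit it must therefore cross a shell $3\leq r\leq4$, which takes $G_L$-length at least one. So there are at most $T+1$ visits. Outside $B$ we have $g_L\leq e^2G_L$. The total $g_L$-length is at most $eT+6(T+1)$.
\end{proof}

Let $\psi_s$ be the flow defined by (\ref{geo}) on $E_L=\{|\eta|_L=1\}\subset T^*M$. We measure derivatives in the Sasaki metric of $g$. Note that $E_L$ lies in the unit disc bundle of $g$.

\begin{Lemma}\label{derivative}
$\|d\psi_s\|\leq e^{CL^2(s+1)}$ for all $s\geq0$.
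\end{Lemma}

\begin{proof}
The $g_L$-gradients of the $\varphi_i$ are bounded independently of $L$. Choose $\tau>0$, independent of $L$, so that each $\varphi_i$ varies by less than one along curves of $g_L$-length $\tau$. It is enough to treat $s\leq\tau$. For an orbit starting over $x$ let $I=\{i:\varphi_i(x)\geq2\}$. Up to time $\tau$ the orbit stays over the invariant open set where $\varphi_i>1$ for $i\in I$ and $\varphi_j<3$ for $j\notin I$. There $w_j=0$ for $j\notin I$.

Pass to the finite covering on which the ${\mathfrak t}_i$, $i\in I$, generate a torus action. Take orthonormal bases of these ${\mathfrak t}_i$, indexed together by $a$. Let $p_a$ be their momenta, $K_a$ their lifts to the cotangent bundle, and $w_a$ the corresponding weights. Write $\xi_H$ for the Hamiltonian field of $H$, and put $b=\langle d\beta,\eta\rangle_g$. The generator of $\psi_s$ is
\[Z+\sum_aw_ap_aK_a,\qquad Z=\xi_{|\eta|_g^2/2}+Y+\tfrac12\sum_ap_a^2\,\xi_{w_a},\]
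where $Y$ is the vertical field $\Lambda(d\beta-b\eta)$. The field $Z$ and the functions $w_ap_a$ are torus invariant. So if $Z_s$ is the flow of $Z$,
\begin{equation}\label{split}
\psi_s(\eta)=\exp\Bigl(\sum_a\theta_aK_a\Bigr)Z_s(\eta),\qquad\theta_a=\int_0^s(w_ap_a)(Z_\sigma\eta)\,d\sigma.
\end{equation}
In particular $Z_s$ preserves $E_L$, where $(1+w_a)p_a^2\leq C$. Since $g$, $\beta$ and the weights are invariant, we also have $Zp_a=-\Lambda bp_a$.

Let $\zeta(s)=dZ_s(\zeta(0))$ and put $q_a=(1+w_a)^{1/2}dp_a(\zeta)$. Linearizing $Z$ and using (\ref{dw}) gives
\[|\zeta|'\leq CL^2|\zeta|+CL|q|.\]
Linearizing the equation for $p_a$ gives
\[q_a'=\Bigl(\frac{Zw_a}{2(1+w_a)}-\Lambda b\Bigr)q_a-\Lambda(1+w_a)^{1/2}p_a\,db(\zeta),\]
so $|q|'\leq CL(|q|+|\zeta|)$. Initially $|q|\leq Ce^{L/2}|\zeta|$. By Gronwall's inequality $\|dZ_s\|\leq e^{CL^2}$ for $s\leq\tau$. Since $|d(w_ap_a)|\leq CLe^L$, a bound of the same form holds for $d\theta_a$. The torus acts by isometries, so (\ref{split}) proves the lemma.
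\end{proof}

\begin{proof}[Proof of Theorem A]
The geodesic flow of $G_L$ is conjugate to the flow $\phi_t(\eta)=\psi_{s(t,\eta)}(\eta)$ on $E_L$, where $s$ is determined by
\[\int_0^{s}e^{\Lambda\beta(\psi_\sigma\eta)}\,d\sigma=t.\]
By Lemma \ref{length}, $s\leq9t+6$. Differentiating this identity in $\eta$ and using Lemma \ref{derivative}, we get
\[\|d\phi_t\|\leq C_L(1+t)\,e^{CL^2(t+1)},\]
where only $C_L$ depends on $L$. By (\ref{kush}), $\en(G_L)\leq CL^2$. With Lemma \ref{volume},
\[\en(G_L)^n\,\Vol(M,G_L)\leq CL^{2n}e^{-cL}\longrightarrow0.\qedhere\]
\end{proof}

\section{$\T$-structures and surgery: Proof of Theorem B}\label{sB}

We use Gromov's theorem on directed embeddings \cite[2.4.5]{G2}, in the form given in \cite[Section 2.2]{EM}. Our application of it is a version of the compression theorem of C. Rourke and B. Sanderson \cite{RS}.

\begin{Theorem}\label{directed}
Let $V$ be an open manifold embedded with positive codimension in $\Omega$, and let $\mathcal A$ be an open subset of the Grassmann bundle of $(\dim V)$-planes of $\Omega$. Suppose that the tangent planes of $V$ can be deformed into $\mathcal A$ with their base points fixed. Then the embedding is isotopic to one whose tangent planes lie in $\mathcal A$.
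\end{Theorem}

\begin{proof}[Proof of Theorem B]
Let $X$ generate the action and let $\Omega$ be its free part. Write $q\geq3$ for the codimension of $S$, which may depend on the component.

\smallskip
{\it Step 1: positioning the spheres.} The framing gives a hypersurface $S\times\R^{q-1}$ in $\Omega$. Since $\dim S<n-1$, its normal field is homotopic to $X$ through non-zero vectors. By Theorem \ref{directed} we may assume that the hypersurface is transverse to $X$. The isotopy carries the framing along. Now $S\to\Omega/S^1$ is an immersion, and a small perturbation makes it self-transverse. The action gives an equivariant local diffeomorphism
\[e:S\times D^{q-1}\times S^1\to\Omega.\]
Call $z$ the coordinate in the open disc $D^{q-1}$. By Lemma \ref{tubes} we may reparametrize $e$ on a smaller disc, without changing $z$ or $e|_{z=0}$, so that overlapping sheets of this immersed tube form product charts. In each sheet we have the rotation of the last two coordinates of $z$. These rotations commute with each other and with $X$, and each preserves the coordinate $z$ of every other sheet.

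\smallskip
{\it Step 2: changing the circle near $S$.} Taking the disc small, cover $S$ by compact sets $S'_\alpha$ with open neighbourhoods $S_\alpha$ such that $e$ is injective on $S_\alpha\times D^{q-1}\times S^1$. Let $T_\alpha$ be the image and $X_\alpha$ the rotation of this sheet. Choose an $X$-invariant function $\varphi_\alpha\geq0$, compactly supported in $T_\alpha$ and positive on $e(S'_\alpha\times0\times S^1)$. For a short arc $I$ about $1\in S^1$, the set $T_0=e(S\times D^{q-1}\times I)$ is an embedded neighbourhood of $S$. Let $X_0$ be its rotation. Choose $\varphi_0:N\to[0,1]$ compactly supported in $T_0$ and equal to one near $S$.

For small $\e$ define $\rho:N\to N$ by multiplying $z$, in all sheets at once, by a function of $|z|$ which is zero for $|z|\leq3\e$ and one for $|z|\geq4\e$. This map is smooth, commutes with the action and moves points by $O(\e)$. Every function $\varphi\circ\rho$ is invariant under the rotation of any sheet in which $|z|<3\e$.

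Choose rotation invariant functions $a_1,a_2,a_3$ of $z$, with values in $[0,1]$, such that $a_1$ is supported in $|z|<3\e$, each $a_{j+1}$ is supported in the interior of $\{a_j=1\}$, and $a_3=1$ near $z=0$. Starting from the system $(X,1)$, make three changes in turn.
\begin{enumerate}
\item Add the circles $X_\alpha$, with functions $f_\alpha=(\varphi_\alpha\circ\rho)\,a_1(z)$ on $T_\alpha$.
\item Replace the function of $X$ by the product of $1-a_2(z)$ over all sheets through the point.
\item Add $X_0$, with function $f_0=(\varphi_0\circ\rho)\,a_3(z)$ on $T_0$, and multiply each $f_\alpha$ by $1-f_0$.
\end{enumerate}
For small $\e$ these functions are smooth on $N$. Every rotation which is present preserves all of them. The field $X$ preserves those in (1) and (2), and after (2) it is absent from the support of $f_0$. Wherever $X$ has been removed, some $f_\alpha$ in (1) is positive. So at each stage we have a circle system covering $N$. At the end $X_0$ is the only circle present near $S$.

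\smallskip
{\it Step 3: the trace.} Perform the three changes one after another along $N\times[0,1]$, interpolating the functions linearly with a smooth time parameter. Attach thin handles $D^{k+1}\times D^q$ along $S\times1$. The field $X_0$ rotates two coordinates of $D^q$, so it extends over the handles. Rounding corners equivariantly gives the required $\T$-structure.

\smallskip
{\it Step 4: the polarized case.} Suppose that $n$ is odd and $X$ has no zeros. Let $\gamma\subset D^{q-1}$ be the circle of radius $\e$ in the plane of the last two coordinates. Repeat Step 2 with the $a_j$ supported close to $\gamma$, and with $a_3=1$ near $\gamma$ instead of near $0$. Each rotation is now free where it is present. Rotations of different sheets move different coordinates, and $X$ moves none of them, so the system is polarized.

Near $e(S\times\gamma\times1)$ only $X_0$ is present. Thus each component of a parallel copy of $S$ has a neighbourhood $S^k\times S^1\times D^{q-1}$, compatible with its framing, on which the structure is the rotation of $S^1$. In other words, it is completely transversal. If $q$ is odd, surgery on such a sphere preserves polarized $\T$-structures by \cite[Theorem 5.14]{PP}.

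If $q$ is even then $k$ is odd. Add the Hopf action on the factor $S^k$ and remove $X_0$ from a smaller tube. Do the surgery inside this tube, and give $D^{k+1}\times S^{q-1}$ the Hopf action on its second factor. On the collar $S^k\times S^{q-1}\times(0,1)$ the two Hopf actions form a free torus action. The structure is therefore polarized.
\end{proof}

\section{Dimensions 5, 6 and 7: Proof of Theorem C}\label{sC}

It is enough to construct the structures. The remaining assertions follow from \cite{CG} and \cite[Theorems A and B]{PP}.

\subsection{Dimension 5}
In odd dimensions polarized $\T$-structures are preserved by connected sums; see \cite{G1} and \cite[Section 5]{PP}. The proof of \cite[Theorem 8.2]{PP} gives such structures on all of Barden's building blocks except the manifolds $X_j$, $1<j<\infty$. As noted there, $X_j$ is obtained by surgery on a 2-sphere in the non-trivial $S^3$-bundle over $S^2$, and this bundle has a free circle action. Theorem B applies.

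\subsection{Dimension 6}
The oriented and spin cobordism groups vanish in dimension 6. So $M=\partial W$ with $W$ oriented, and spin if $M$ is. By interior surgery we may assume that $W$ is simply connected and that $w_2:H_2(W)\to\Z_2$ is injective. Then $H_2(M)\to H_2(W)$ is onto, so $H_i(W,M)=0$ for $i\leq2$. By duality $H_i(W)=0$ for $i\geq5$ and $H_4(W)$ is free.

A minimal handle decomposition of $W$ thus has one 0-handle and otherwise only handles of index 2, 3 and 4. If $M$ is spin there is no 2-handle. Otherwise there is exactly one, and exactly one 3-handle $h$ has non-zero algebraic boundary. The attaching spheres of the 4-handles have intersection number zero with the belt sphere of $h$. By the Whitney trick we can move them off $h$.

Let $N$ be the boundary of the union of the handles of index at most three other than $h$. Then $M$ is obtained from $N$ by surgery on disjoint spheres of dimensions 2 and 3. The 3-handles used for $N$ are attached along null-homotopic 2-spheres in a 6-manifold. These form a trivial link and have unique framings. So $N$ is the connected sum of copies of $S^3\times S^3$ with either $S^6$ or the non-trivial $S^4$-bundle over $S^2$.

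Write the summands as
\[S(\R^2\oplus\C)\times S(\R^2\oplus\C),\qquad S(\R^3\oplus\C^2),\qquad S(\R\oplus\C\oplus H),\]
where $H$ is the Hopf line bundle over $S^2$. Scalar multiplication on the complex parts is free off a fixed surface, where the tangent representation is $\R^2\oplus\C^2$. By equivariant connected sum $N$ has such an action too. Spheres of dimension at most three miss the fixed surface by general position, and Theorem B applies.

\subsection{Dimension 7}
Let $H_2(M)=\Z^b$ and $P=(\cp^\infty)^b$. Choose $f:M\to P$ inducing an isomorphism on $H_2$, and a complex line bundle $\lambda$ on $P$ such that $TM\oplus f^*\lambda$ is spin. We may choose the generators $x_i$ of $H^2(P,\Z_2)$ so that $w=w_2(\lambda)$ is $0$ or $x_1$.

The cobordism group of such data vanishes in dimension 7 (compare \cite{Kr}). Indeed, the only term of total degree 7 in its Atiyah--Hirzebruch spectral sequence is $H_6(P,\Z_2)$. The differentials $d_2$ entering and leaving it are dual to $Sq^2+w$, the first being preceded by reduction mod 2, which is onto \cite{Te}. The complex $(\Z_2[x_1,\dots,x_b],Sq^2+w)$ is a tensor product of complexes with differential $x^k\mapsto kx^{k+1}$ or $x^k\mapsto(k+1)x^{k+1}$. It is therefore exact in positive degrees.

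So $M=\partial W$ with the data extending over $W$. Surgery below the middle dimension makes $\pi_1(W)=\pi_3(W)=0$ and $\pi_2(W)\cong\pi_2(P)$. Then $H_3(W)=0$ and $H_i(W,M)=0$ for $i\leq3$. A minimal handle decomposition of $W$ has only handles of index 0, 2 and 4.

Hence $M$ is obtained by surgery on disjoint 3-spheres in a connected sum $N$ of $S^7=S(\R^4\oplus\C^2)$ and $b$ bundles $S(\R^2\oplus\C\oplus H^{\otimes l})$ over $S^2$. As before, $N$ has a circle action which is free off a fixed set, now of dimension three. The spheres miss this set by general position, and Theorem B applies. If $b=0$ then $N=S^7$, and we use the Hopf action instead to get a polarized structure. \qed

\section{Highly connected manifolds: Proofs of Theorems D and E}\label{sD}

\begin{proof}[Proof of Theorem D]
By Theorem A we only need a $\T$-structure on the complement of a ball. For a homotopy sphere of dimension at least five the complement is a disc, which has a circle action.

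For an $(m-1)$-connected $2m$-manifold the complement is $D^{2m}$ with $m$-handles attached, by Subsection \ref{handles}. The attaching spheres have codimension $m\geq3$, and the Hopf action on $D^{2m}$ is free on the boundary. Theorem B extends this action to a $\T$-structure over the handles.

Let $M$ be a complete intersection and $Y$ a smooth hyperplane section. A tubular neighbourhood $\nu$ of $Y$ has a circle action which is free on $\partial\nu$. The closure of $M\setminus\nu$ is the Milnor fibre of the cone over $Y$. By \cite{Ha} it is homotopy equivalent to a wedge of $m$-spheres and its boundary is $(m-2)$-connected. So it is a ball with $m$-handles attached. Dually, the complement of this ball in $M$ is $\nu$ with $m$-handles attached, and Theorem B applies again.
\end{proof}

For Theorem E we first build a $\T$-structure, on an arbitrary manifold, away from a complex of small dimension. We then enlarge the part left uncovered until it is a ball.

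Call a circle system {\it planar} if, for every $I$ and every $x\in\bigcap_{i\in I}U_i$, the differentials of the $T^I$-invariant functions span a subspace of $T_x^*M$ of codimension at most $2|I|$. A {\it planar domain} is a set $U=\{F\geq0\}$ covered by a planar circle system, where $F$ is invariant and has $0$ as a regular value. A planar domain has a $\T$-structure.

\begin{Lemma}\label{kappa}
Let $K$ be a smooth triangulation of $M$ and $K'$ its barycentric subdivision. There is a map $\kappa:M\to|K'|$ with smooth barycentric coordinates, which is a weak homotopy equivalence over every open set, and such that $d\kappa_x$ maps onto the tangent space of the open simplex containing $\kappa(x)$.
\end{Lemma}

\begin{proof}
We use the classical handle decomposition associated with $K$. Let $r_\sigma$ be the Riemannian distance to the simplex $\sigma$ divided by $\e_{\dim\sigma}$, where $1\gg\e_0\gg\dots\gg\e_n>0$. For radii $\delta_\sigma\in[1,2]$ the handle of $\sigma$ is
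\[\{r_\sigma\leq\delta_\sigma,\ r_\tau\geq\delta_\tau\text{ whenever }\dim\tau<\dim\sigma\}.\]
Handles meet only along flags of simplices, the hypersurfaces bounding a handle are transverse, and every face of a handle is a disc.

Let $\chi$ be one on $[0,1]$ and zero on $[2,\infty)$, with negative derivative in between. Give $\kappa$ the barycentric coordinates
\[\chi(r_\sigma)\prod_{\dim\tau<\dim\sigma}\bigl(1-\chi(r_\tau)\bigr).\]
If $\kappa(x)$ lies in the open simplex $\sigma_0<\dots<\sigma_k$, then $r_{\sigma_0},\dots,r_{\sigma_{k-1}}$ lie in $(1,2)$, are independent at $x$, and serve as coordinates on that simplex. This gives the claim about $d\kappa$. Each fibre of $\kappa$ is a face of a handle for suitable radii, hence a disc. The remaining claim is Smale's Vietoris theorem \cite{Sm1}.
\end{proof}

\begin{Proposition}\label{tree}
Let $M$ be any closed manifold of dimension $n<3^s$. There are a planar domain $U\subset M$ and a subcomplex $J\subset K'$ of dimension less than $2^s$ such that $\kappa:(M,U)\to(|K'|,|K'|\setminus J)$ is a weak homotopy equivalence of pairs.
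\end{Proposition}

\begin{proof}
Colour the barycentre of each $i$-simplex with colour $i$. The vertices of a simplex of $K'$ then have different colours. Assign the $n+1$ colours to distinct leaves of the rooted ternary tree of depth $s$. For a node $v$ let $S_v$ be the sum of the barycentric coordinates whose colours descend from $v$. If $w$ is a child of $v$, put $a_w=S_w/S_v$ where $S_v>0$. If $v$ has children $v_1,v_2,v_3$, put
\[z_v=\bigl(\log(a_{v_1}/a_{v_2}),\ \log(a_{v_2}/a_{v_3})\bigr)\in\R^2\]
where all three $S_{v_j}$ are positive. Let $J$ be the subcomplex on which no $z_v$ is defined. The colours of a simplex of $J$ lie in a subtree in which each node has at most two children, so $\dim J<2^s$.

We pull these functions back by $\kappa$ without changing notation. On an open simplex of $K'$ the triples $(a_{v_1},a_{v_2},a_{v_3})$ at different nodes vary independently. At a single node, $z_v=0$ forces all three fractions to equal $1/3$, and those of the equations $a_{v_j}=1/4$ which hold at a point are independent. By Lemma \ref{kappa}, the submanifolds $\{z_v=0\}$ and $\{a_w=1/4\}$ of $M$ are mutually transverse.

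Let $P(v)$ be the path from the root to $v$, including $v$ but not the root. Apply Lemma \ref{tubes} to the compact sets
\begin{align*}
C_v&=\{z_v=0,\ a_u\geq1/4\text{ for }u\in P(v)\},\\
C'_w&=\{a_w=1/4,\ a_u\geq1/4\text{ for }u\in P(w)\}.
\end{align*}
Let $X_v$ be the rotation of $z_v$ near $C_v$, and set
\[f_v=\alpha(|z_v|)\prod_{w\in P(v)}\gamma(a_w),\]
extended by zero. Here $\alpha$ falls from one to zero on $[\e/2,\e]$ and $\gamma$ rises from zero to one on $[1/4-\e,1/4]$. Both are smooth, are locally constant outside these intervals, and have non-zero derivative inside them.

For small $\e$ the support of $f_v$ is close to $C_v$. A point of this support where $\gamma'(a_w)\neq0$, $w\in P(v)$, is close to $C'_w$. The product charts therefore show that $(X_v,f_v)$ is a circle system, and that it is planar. Let $F=\sum f_v$ and $O=\{F>0\}\subset|K'|\setminus J$.

For $0<t\leq1$ define $\Phi_t:|K'|\to|K'|$, simplex by simplex, by replacing every triple $(a_{v_j})$ by the triple $(a_{v_j}^t)$ normalized to have sum one. A barycentric coordinate is the product of the fractions along its path. So $\Phi_t$ is a continuous deformation preserving the open simplices, and $\Phi_{tt'}=\Phi_t\Phi_{t'}$. We have
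\[z_v\circ\Phi_t=tz_v,\qquad\frac1{a_w\circ\Phi_t}=\sum_{w'}\Bigl(\frac{a_{w'}}{a_w}\Bigr)^t,\]
where $w'$ runs over the children of the parent of $w$ with $a_{w'}>0$. The last expression is convex in $t$, with limit at most $3$ at $t=0$. So it has positive derivative wherever it is at least $4$. It follows that $f_v\circ\Phi_t$ is non-increasing in $t$, with negative derivative wherever its value is in $(0,1)$.

This has two consequences. First, $F$ has no critical value in $(0,1)$ on $M$, by Lemma \ref{kappa}. So $U=\{F\geq1/2\}\subset M$ is a planar domain and a deformation retract of $\kappa^{-1}(O)$.

Second, $\Phi_t(O)\subset O$. At a point outside $J$ some $z_v$ is defined. As $t\to0$ it tends to zero, and the fractions along $P(v)$ have limits at least $1/3$, so the point enters $O$. Hence each compact subset of $|K'|\setminus J$ is eventually moved into $O$. Thus $O\to|K'|\setminus J$ is a weak equivalence, and Lemma \ref{kappa} completes the proof.
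\end{proof}

\begin{Lemma}\label{drill}
Let $U\subset M^n$ be a planar domain and $(D,\partial D)\subset(U,\partial U)$ a neatly embedded $j$-disc, with $4j+4\leq n$. Then $U$ with a tubular neighbourhood of $D$ removed, and corners rounded, is isotopic to a planar domain.
\end{Lemma}

\begin{proof}
By Sard's theorem we can multiply the $f_i$ by positive constants so that no $j+2$ of them have a common positive value at a point of $D$. Replace $f_i$ by
\[\vartheta(f_i-\delta)\prod_l\vartheta(f_i-f_l+\delta).\]
For small $\delta$ the new system still covers $U$, and each point of $D$ lies in at most $j+1$ supports. If $x$ lies in exactly the supports indexed by $I$, then its $T^I$-orbit misses the others. So every $T^I$-invariant function supported near this orbit is invariant. By planarity and compactness there is a map $\Psi:M\to\R^N$ with invariant components, $F$ among them, whose rank near $D$ is at least
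\[\ell=n-2(j+1)\geq2j+2.\]

Locally $\ell$ components of $\Psi$ form a submersion. By general position, applied first in $\partial U$, we may therefore assume that $\Psi|_D$ is an embedding. The covectors conormal to $\Psi(D)$ pull back, at each point of $D$, to a space of dimension at least $\ell-j$. The same bound holds on $T\partial U$ at points of $\partial D$. Pairs of conormals with dependent pull-backs thus have codimension at least $\ell-j-1>j$. So there is a map $\R^N\to\R^2$ vanishing on $\Psi(D)$ whose composition $z$ with $\Psi$ is a submersion along $D$, and such that $z|_{\partial U}$ is a submersion along $\partial D$.

Shrink the system. Let $Z$ be the union over $I$ of the $T^I$-orbits of the points of $D\cap\bigcap_{i\in I}\supp f_i$. It is compact. Since $z$ is invariant, its zero set near $Z$ is an invariant submanifold $V$ of codimension two, transverse to $\partial U$. Let $\pi$ be the nearest point projection to $V$ for an invariant metric. After shrinking again, $(\pi,z)$ identifies a neighbourhood of $Z$ with an open subset of $V\times\R^2$, and near $\supp f_i$ the field $X_i$ acts on the first factor only. Let $X_0$ rotate the second factor.

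Using bump functions near orbits as above, choose an invariant cutoff $\chi=\chi_V(\pi)\,a(|z|/\e)$ equal to one near $Z$. Replace each of the functions $\varphi=f_i,F$ by $(1-\chi)\varphi+\chi\,\varphi\circ\pi$. The new functions are invariant, and independent of $z$ near $Z$. As $\e\to0$ the change tends to zero, together with its derivatives in the directions of $V$. Since $0$ is a regular value of $F|_V$, the domain $U$ changes by an isotopy, and it remains covered.

Now add $X_0$, with an invariant cutoff $f_0$ of the same form, supported where $\chi=1$ and equal to one near $Z$. Multiply the other $f_i$ by $1-f_0$. The system is still planar, because restricting $T^I$-invariant functions to $V$ and pulling them back by $\pi$ loses at most two dimensions. Near $D$ only $X_0$ is present, and it fixes $D$. So we can remove an $X_0$-invariant tubular neighbourhood of $D$ and round the corners equivariantly.
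\end{proof}

\begin{proof}[Proof of Theorem E]
Put $d=2^s-1$. The hypotheses give $d\geq2$ and allow us to apply Lemma \ref{drill} to discs of dimension at most $d+1$. Take $U$ and $J$ from Proposition \ref{tree}, and let $Q$ be the closure of $M\setminus U$. Since $J$ has codimension at least three, $U$ is connected and simply connected. By duality
\[H^i(Q)\cong H_{n-i}(M,U)\cong H^i(J)=0\qquad\text{for }i>d.\]

Use Lemma \ref{drill} to remove arcs from $U$ until $\partial U$ is connected, and then 2-discs until $\partial U$ is simply connected. The domain $U$ stays simply connected. The complement $Q$ gains only handles of index one and two, and is now simply connected by van Kampen's theorem. We still have $H^i(Q)=0$ for $i>d$. Thus $H_i(Q)=0$ for $i>d$ and $H_d(Q)$ is free. As $M$ is $(d+1)$-connected,
\[H_i(U,\partial U)\cong H_i(M,Q)\cong\widetilde H_{i-1}(Q)\qquad\text{for }i\leq d+1.\]

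Take a minimal handle decomposition of $U$ on $\partial U$. It has no handles of index zero or one. Since $H_{d+1}(U,\partial U)$ is free, the $(d+2)$-handles have zero algebraic boundary. Let $B$ be the union of $Q$ and the handles of index at most $d+1$. Then $H_i(B,Q)\to\widetilde H_{i-1}(Q)$ is an isomorphism for every $i$, so $B$ is acyclic. Both $B$ and $\partial B$ are simply connected. By Subsection \ref{handles}, $B$ is a ball.

Its complement is obtained from $U$ by removing these handles one at a time. By Lemma \ref{drill} it is isotopic to a planar domain, and Theorem A gives ${\rm h}(M)=0$.

For the last assertion take $s$ with $3^{s-1}\leq n<3^s$. Then $2^s\leq2n^{\log_32}$. Moreover $2^{s+2}+4$ equals $260$ for $s=6$ and is at most $3^{s-1}$ for $s\geq7$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.W. Anderson, G.P. Paternain, {\it The minimal entropy problem for 3-manifolds with zero simplicial volume}, Ast\'erisque {\bf 286} (2003) 63--79.

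\bibitem{BS} I. Babenko, S. Sabourau, {\it Minimal volume entropy and fiber growth}, arXiv:2102.04551.

\bibitem{Ba} D. Barden, {\it Simply connected five-manifolds}, Ann. of Math. {\bf 82} (1965) 365--385.

\bibitem{CG} J. Cheeger, M. Gromov, {\it Collapsing Riemannian manifolds while keeping their curvature bounded I}, J. Differential Geom. {\bf 23} (1986) 309--346.

\bibitem{EM} Y. Eliashberg, N. Mishachev, {\it Holonomic approximation and Gromov's h-principle}, arXiv:math/0101196.

\bibitem{G1} M. Gromov, {\it Volume and bounded cohomology}, Publ. Math. IHES {\bf 56} (1982) 5--99.

\bibitem{G2} M. Gromov, {\it Partial differential relations}, Springer, 1986.

\bibitem{GL} M. Gromov, H.B. Lawson, {\it The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. {\bf 111} (1980) 423--434.

\bibitem{Ha} H. Hamm, {\it Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. {\bf 191} (1971) 235--252.

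\bibitem{KH} A. Katok, B. Hasselblatt, {\it Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{Kr} M. Kreck, {\it On the classification of 1-connected 7-manifolds with torsion free second homology}, arXiv:1805.02391.

\bibitem{PP} G.P. Paternain, J. Petean, {\it Minimal entropy and collapsing with curvature bounded from below}, Invent. Math. {\bf 151} (2003) 415--450; arXiv:math/0011104.

\bibitem{PP2} G.P. Paternain, J. Petean, {\it Entropy and collapsing of compact complex surfaces}, arXiv:math/0304388.

\bibitem{PP3} G.P. Paternain, J. Petean, {\it Collapsing manifolds obtained by Kummer-type constructions}, arXiv:math/0507099.

\bibitem{RS} C. Rourke, B. Sanderson, {\it The compression theorem I}, Geom. Topol. {\bf 5} (2001) 399--429.

\bibitem{Sh} V.V. Sharko, {\it Functions on manifolds: algebraic and topological aspects}, Transl. Math. Monographs {\bf 131}, Amer. Math. Soc., 1993.

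\bibitem{Sm1} S. Smale, {\it A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. {\bf 8} (1957) 604--610.

\bibitem{Sm2} S. Smale, {\it On the structure of manifolds}, Amer. J. Math. {\bf 84} (1962) 387--399.

\bibitem{SS} P. Su\'arez-Serrato, {\it Minimal entropy and geometric decompositions in dimension four}, arXiv:math/0601759.

\bibitem{Te} P. Teichner, {\it On the signature of four-manifolds with universal covering spin}, Math. Ann. {\bf 295} (1993) 745--759.

\bibitem{To} R. Torres, {\it On entropies, $\F$-structures, and scalar curvature of certain involutions}, arXiv:1310.7415.

\end{thebibliography}

\end{document}
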